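\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}

\title{Quadratic points on modular curves $X_0(N)$ without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ad\v zaga, Keller, Michaud-Jacobs, Najman, Ozman and Vukorepa determined by computer the quadratic points on $X_0(N)$ for $N$ in
\[ \cL=\{58,68,74,76,80,85,97,98,100,103,107,109,113,121,127\}. \]
We give a proof of their theorem that can be checked by hand from a short table of newform coefficients. Like theirs, it quotes the known results on $X_0^+(N)$, $X_0(34)$ and $X_0(38)$. It needs none of their projective models, $j$-maps, Mordell--Weil sieves or Chabauty computations.
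\end{abstract}

\maketitle

\section{Introduction}

The rational points on the curves $X_0(N)$ are known by the work of Mazur \cite{Maz78} and Kenku \cite{Ken}. Quadratic points have so far been classified one level at a time. Bruin and Najman \cite{BN} treated the hyperelliptic curves of rank $0$, Ozman and Siksek \cite{OS} and Box \cite{Box} the other curves of genus $2$ to $5$, and Najman and Vukorepa \cite{NV} the bielliptic curves. The fifteen levels
\[ \cL=\{58,68,74,76,80,85,97,98,100,103,107,109,113,121,127\} \]
were settled by Ad\v zaga, Keller, Michaud-Jacobs, Najman, Ozman and Vukorepa. We give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.2]{AKMNOV}}]\label{main}
For $N\in\cL$, the non-cuspidal quadratic points on $X_0(N)$ are exactly those listed in Section \ref{tables}. All are CM points, except for one conjugate pair on $X_0(103)$, defined over $\Q(\sqrt{2885})$.
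\end{thm}

The original proof computes canonical models of genus $6$ to $10$ and their $j$-maps. It then runs a Mordell--Weil sieve on twelve of the curves and Chabauty's method on two quotients. Later papers speed up the sieve \cite{MJN} and extend the reduction to lower levels \cite{NN}, for other values of $N$ and still with machine calculations. We know of no earlier proof of Theorem \ref{main} that avoids the sieve.

We list the CM points by class field theory, and treat the other points by two methods.
\begin{itemize}
\item \emph{Going down.} We map to a curve of lower level. For example, the automorphisms of $X_0(20)$ dispose of the levels $80$ and $100$, and the curve $X_0(49)$ is the key to level $98$.
\item \emph{Fixed points.} Let $D=P+P^\sigma$ be a pair of quadratic points and $w$ an Atkin--Lehner involution such that $[D-wD]$ is torsion. We read off this class from the special fibres at primes \emph{dividing} $N$, where a divisor of degree $2$ has very few possible positions. If $D\neq wD$, we obtain a function $f$ of small degree with $f\cdot(f\circ w)$ constant. We then compare $\deg f$ with the number of fixed points of $w_N$.
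\end{itemize}

Going down and the use of $1-w$ come from \cite{NV,AKMNOV}. The specialisation of such classes to the component group is an idea of Mazur \cite{Maz77} and Momose \cite{Mom}; for quadratic points see also Parent \cite{Par}. Bounding the degree of a function by counting fixed points, or points over a finite field, goes back to Ogg \cite{Ogg}. Other debts are noted where they occur.

The classification results we quote are stated in Section \ref{overview}. Two of them, on $X_0^+(N)$ and on $X_0(34)$ and $X_0(38)$, were obtained with a computer. Both are also inputs to \cite{AKMNOV}, and we do not reprove them. No result of \cite{AKMNOV} is used.

\section{Divisors on $X_0(N)$ and associated functions}\label{tools}

We write $X=X_0(N)$ and $J=J_0(N)$. If $P$ is a quadratic point, then $K=\Q(P)$, the conjugation of $K$ is $\sigma$, and $D=P+P^\sigma$. A point is \emph{exceptional} if it is neither a cusp nor a CM point. For an Atkin--Lehner involution $w$, the divisors $D$ and $wD$ are equal or disjoint. Since $w$ fixes no exceptional point, an exceptional $P$ with $D=wD$ satisfies $P^\sigma=wP$ and gives a rational point on $X/w$.

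\subsection{Newforms and torsion}

Table \ref{forms} lists, up to Galois conjugacy, all weight $2$ newforms of the levels shown \cite{LMFDB}. The signs are the Atkin--Lehner eigenvalues at the primes dividing the level, in increasing order. We have $a_4=a_2^2-2$ at odd level and $a_4=a_2^2$ at even level. For a prime $\ell$, a newform $f$ of level $M$ gives two forms $f(z)\pm\ell f(\ell z)$ of level $\ell M$. They have opposite signs at $\ell$ and the signs of $f$ at the other primes.

\begin{table}[H]
\centering\small
\begin{tabular}{lcccc|lcccc}
\toprule
 & $a_2$ & $a_3$ & $a_5$ & signs & & $a_2$ & $a_3$ & $a_5$ & signs\\
\midrule
11a & $-2$ & $-1$ & $1$ & $-$ & 85a & $1$ & $2$ & & $+-$\\
14a & $-1$ & $-2$ & & $+-$ & 85b & $-1+\sqrt2$ & $-2-\sqrt2$ & & $++$\\
17a & $-1$ & $0$ & & $-$ & 85c & $\sqrt3$ & $1-\sqrt3$ & & $-+$\\
37a & $-2$ & $-3$ & & $+$ & 97a & $\alpha$ & $-\alpha^2-3\alpha-2$ & $2\alpha^2+5\alpha-1$ & $+$\\
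37b & $0$ & $1$ & & $-$ & 97b & $\beta$ & $-\beta^2+\beta+2$ & $1-\beta$ & $-$\\
58a & $-1$ & $-3$ & $-3$ & $++$ & 121a & $-1$ & $2$ & $1$ & $-$\\
58b & $1$ & $-1$ & $1$ & $-+$ & 121b & $0$ & $-1$ & $-3$ & $+$\\
74a & $-1$ & $(3+\sqrt{13})/2$ & & $+-$ & 121c & $1$ & $2$ & $1$ & $-$\\
74b & $1$ & $(-1+\sqrt5)/2$ & & $-+$ & 121d & $2$ & $-1$ & $1$ & $-$\\
\bottomrule
\end{tabular}
\caption{Here $\alpha^3+4\alpha^2+3\alpha=1$ and $\beta^4-3\beta^3-\beta^2+6\beta=1$. Blank entries are not needed.}\label{forms}
\end{table}

Every newform $f$ of level $M\leq127$ with $w_Mf=-f$ has $L(f,1)\neq0$ \cite{LMFDB}, so its abelian variety has rank $0$ over $\Q$ \cite{KL}. If $B$ is an isogeny factor of $J$ and $\ell\nmid N$, then $\#B(\F_\ell)=\prod(\ell+1-a_\ell)$, the product being over the eigenforms belonging to $B$. Reduction modulo $\ell$ is injective on $B(\Q)_{\rm tors}$ for odd $\ell$, and on its odd part for $\ell=2$.

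\subsection{Reduction at a prime dividing the level}\label{model}

Let $N=pM$ with $p\geq5$ prime and $p\nmid M$. Over $\Z_p^{\rm ur}$ the curve $X$ has a regular model with reduced special fibre \cite{DR}, \cite[Appendix]{Maz77}. This fibre contains two copies $\Gamma_\infty$ and $\Gamma_0$ of $X_0(M)$, passing through the cusps $\infty$ and $0$. They are exchanged by $w_p$ and preserved by $w_M$. At each supersingular point they cross, or are joined by a chain of one or two rational curves, according as the point has $2$, $4$ or $6$ automorphisms.

The \emph{multidegree} of a divisor is the list of its intersection numbers with the components. The entries of the multidegree of $D$ are non-negative and sum to $2$, whether or not $p$ ramifies in $K$. We use two standard facts \cite[Chapter 9]{BLR}.
\begin{itemize}
\item The component group $\Phi_p$ of $J$ is the group of multidegrees of total degree $0$, modulo those of vertical divisors.
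\item If the divisor of a function $f$ on $X$ has the multidegree of a vertical divisor $V$, then the vertical part of $\dv f$ on the model is $-V$ plus a multiple of the fibre.
\end{itemize}

For $(N,p)=(58,29),(74,37),(85,5),(85,17)$ there are no chains. Indeed $j=1728$ is ordinary, and an automorphism of order $3$ fixes no subgroup of prime order $M\equiv2\pmod3$. So $\Phi_p$ is cyclic of order $(p-1)(M+1)/12=7,9,6,8$ respectively, and the class of a divisor in $\Phi_p$ is its degree on $\Gamma_\infty$.

\subsection{Fixed points of $w_N$}

For $N>4$, the fixed points of $w_N$ form one Galois orbit $F$ of size $h=h(-4N)$, together with a second orbit of size $h(-N)$ if $N\equiv3\pmod4$ \cite{Ogg}. The orbit $F$ contains the real point $i/\sqrt N$. The class numbers we need are
\[
\begin{array}{c|cccccccccc}
N&74&85&97&98&103&107&109&113&121&127\\ \hline
h&10&4&4&8&5&9&6&8&6&5
\end{array}
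\]
and $h(-103)=h(-127)=5$, $h(-107)=3$. So at these levels no fixed point has degree $\leq2$. Let $S^\pm$ be the eigenspaces of $w_N$ on weight $2$ cusp forms.

\begin{lem}\label{fixed}
Let $N$ be one of these levels. Let $f\in\Q(X)$ have degree $d>0$ and divisor of the form $A-w_NA$, so that $\kappa=f\cdot(f\circ w_N)$ lies in $\Q^\times$.
\begin{enumerate}
\item[(a)] If $\kappa$ is a square, we can scale $f$ so that $\kappa=1$ and $f=1$ on $F$. Moreover $d=h$ or $d\geq h+2$.
\item[(b)] If $\kappa$ is not a square, then $d=h/2$ or $d\geq h/2+2$.
\item[(c)] Suppose that $N$ is odd and squarefree, and that for each $p\mid N$ the orders of $f$ along $\Gamma_\infty$ and $\Gamma_0$ agree. Then $\kappa$ is a square.
\item[(d)] If $f$ is scaled as in (a) and $d=h$, then $u=(f+1)/(f-1)$ has polar divisor $F$, and it satisfies $u\circ w_N=-u$ and $uS^+\subseteq S^-$.
\end{enumerate}
\end{lem}

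\begin{proof}
We have $f^2=\kappa$ on $F$. Since $F$ is a Galois orbit, the fibre $f=\sqrt\kappa$ contains all of $F$ in case (a), for a suitable choice of root, and half of $F$ in case (b). The rest of this fibre is a $w_N$-stable effective divisor over $\Q(\sqrt\kappa)$. It cannot have degree $1$, for it would then be a fixed point of degree $\leq2$. This proves (a) and (b).

In (c), the valuation of $\kappa$ at any prime is twice the order of $f$ along a component of the fibre. Also $\kappa=f(i/\sqrt N)^2>0$. In (d), the fibre $f=1$ is exactly $F$, and every $w_N$-invariant regular differential vanishes on $F$.
\end{proof}

\section{Determining quadratic points}

\subsection{Overview of quoted results and methods}\label{overview}

We use the following published results.

\begin{enumerate}
\item[(i)] For $N\in\cL\cup\{34,50\}$, all rational points of $X_0(N)$ are cusps \cite{Maz78,Ken}. The elliptic curves $X_0(20)$ and $X_0(49)$ have $6$ and $2$ rational points \cite{LMFDB}.
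\item[(ii)] For $p$ prime, $J_0(p)(\Q)_{\rm tors}$ is generated by $[(0)-(\infty)]$ and maps isomorphically to $\Phi_p$ \cite{Maz77}.
\item[(iii)] The curve $X_0^+(N)=X_0(N)/w_N$ has no exceptional rational point for $N=97$, $107$, $109$, $113$, $127$ \cite[Theorem 1.3]{BDMTV} or for $N=121$ \cite{BPR}. For $N=103$ it has exactly one \cite[Theorem 6.3]{BBB}, with the field and $j$-invariant given in Table \ref{rest} \cite{Gal}.
\item[(iv)] The curve $X_0(38)$ has no exceptional quadratic point, and $X_0(34)$ has two conjugate pairs \cite{OS}.
\item[(v)] The curve $X_0^+(37)$ is $y^2+y=x^3-x$, with the cusp at infinity and $x\in\Z(\!(q)\!)$, and $X_0(37)$ has a rational point with $j=-7\cdot11^3$ \cite{MSD}. This equation has exactly ten integer solutions \cite{Mor}.
\end{enumerate}

Section \ref{cm} finds the CM points at all levels. For the exceptional points we split $\cL$ as follows.
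\begin{center}
\begin{tabular}{ll}
\toprule
Method & Levels\\
\midrule
Going down & $\cL_1=\{58,68,76,80,98,100\}$\\
Fixed points & $\cL_2=\{85,97,103,107,109,113,121,127\}$, and $74$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{CM points}\label{cm}

The following count uses the standard description of CM isogeny graphs; compare \cite{CGPS} and \cite[Section 4.1]{NN}.

\begin{prop}\label{propCM}
For $N\in\cL$, the quadratic CM points on $X_0(N)$ are those listed in Section \ref{tables}.
\end{prop}

\begin{proof}
A CM point $P$ is given by lattices $\Lambda\subset\Lambda'$ in an imaginary quadratic field $L$, with cyclic quotient of order $N$. Let $\cO$ be the order stabilising both, of discriminant $\Delta$. By the main theorem of complex multiplication \cite[Theorem 5.4]{Shi}, the Galois orbit of $P$ over $L$ is its orbit under the finite id\`eles of $L$, and has $h(\Delta)$ elements. Complex conjugation conjugates the lattices. So if $P$ is quadratic, then either $h(\Delta)=1$, or $h(\Delta)=2$ and $\overline P$ lies in the id\`ele orbit of $P$.

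If $\ell^n\,\|\,N$, the pair $\Lambda\subset\Lambda'$ is an oriented path of length $n$, without backtracking, in the tree of lattices in $L_\ell=L\otimes\Q_\ell$. An id\`ele orbit is a choice of such a path up to $L_\ell^\times$ for each $\ell$. The vertices stable under the maximal order form the \emph{core}. It is a point, an edge or a line according as $\ell$ is inert, ramified or split. In the split case $L_\ell^\times$ translates the line and conjugation reverses it. If $\delta$ is the greatest distance from a vertex of the path to the core, then $\ell^\delta$ exactly divides the conductor of $\cO$.

\emph{Class number two.} No path contains an edge of a split core, since its direction would distinguish the orbits of $P$ and $\overline P$. Hence $n\leq2\delta$ for unramified $\ell$ and $n\leq2\delta+1$ for ramified $\ell$. In particular $N\mid\Delta$. By \cite{Sta} and the class number formula for orders, $-\Delta$ is one of
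\begin{gather*}
15,20,24,32,35,36,40,48,51,52,60,64,72,75,88,91,\\
99,100,112,115,123,147,148,187,232,235,267,403,427.
\end{gather*}
So $(N,\Delta)$ is $(58,-232)$, $(74,-148)$ or $(100,-100)$. The last violates $n\leq2\delta+1$ at $\ell=2$. In the first two cases $\cO$ is maximal and has one ideal of norm $N$. There are then exactly two points, and they are conjugate.

\emph{Class number one.} Now $-\Delta\in\{3,4,7,8,11,12,16,19,27,28,43,67,163\}$, and $\Q(P)=L$ by (i). At an odd prime $\ell\mid N$ we have $\delta=0$. If $\ell$ ramifies, then $n=1$ and $(N,\Delta)=(76,-19)$, which allows no path at $2$. So every odd $\ell\mid N$ splits in $L$ and contributes a choice of two directions. For odd $N$ this gives Table \ref{one}.

For even $N$ there must be a path of positive length at $2$, so $L$ has discriminant $-3$, $-4$, $-7$ or $-8$. The splitting condition leaves the following discriminants.
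\[
\begin{array}{c|c|c|c|c|c}
58&68&74&76&80,\ 100&98\\ \hline
-4,-7&-4,-8&-3,-4,-7&-3,-8&-4&-3
\end{array}
\]
Label each vertex of the tree at $2$ by the absolute discriminant of its order. The vertices of class number one form the following subtrees, with the orbits of paths that we need.
\begin{center}
\begin{tabular}{clll}
\toprule
$L$ & Subtree & Length $1$ & Length $2$\\
\midrule
$-3$ & a point with three leaves & $(3,12),(12,3)$ & $(12,3,12)$ twice\\
$-4$ & an edge, two leaves at each end & $(4,4),(4,16),(16,4)$ & $(4,4,16),(16,4,4),$\\
 & & & $(16,4,16)$\\
$-7$ & a line, one leaf at each vertex & $(7,7)$ twice, $(7,28),(28,7)$ & not needed\\
$-8$ & an edge & not needed & none\\
\bottomrule
\end{tabular}
\end{center}
In the first three cases $L_2^\times$ acts through a group that is simply transitive on the leaves, which gives the orbits shown. The subtree for $-4$ has no path of length $4$, so there is no point for $N=80$. In every other case each orbit gives one conjugate pair.
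\end{proof}

\subsection{Going down}

\begin{prop}\label{propL1}
For $N\in\cL_1$, the curve $X_0(N)$ has no exceptional quadratic point.
\end{prop}

We first prove three lemmas.

\begin{lem}\label{twenty}
Let $E$ be a non-CM elliptic curve over a quadratic field $K$, with $E[2]\subset E(K)$ and a $K$-rational subgroup $C$ of order $5$. Then $(E^\sigma,C^\sigma)$ is isomorphic over $\overline\Q$ to $(E,C)$ or to $(E/C,E[5]/C)$. The resulting permutation of the three subgroups of order $2$ is a transposition.
\end{lem}

\begin{proof}
A cyclic $4$-isogeny amounts to its middle curve together with an ordering of the three subgroups of order $2$. So $G=S_3\times\langle w_5\rangle$ acts faithfully on $X_0(20)$ over $\Q$. By (i), this curve has only twelve automorphisms over $\Q$, the maps $Q\mapsto c\pm Q$ with $c$ rational. They therefore all lie in $G$. The maps $Q\mapsto c-Q$ are non-central involutions, so each is $\tau$ or $\tau w_5$ for a transposition $\tau$. Finally, any $Q\in X_0(20)(K)$ satisfies $Q^\sigma=c-Q$, where $c=Q+Q^\sigma$ is rational.
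\end{proof}

The next lemma is a variant of \cite[Proposition 2.2]{NV}.

\begin{lem}\label{three}
Let $M$ be odd. Suppose that the image $Q\in X_0(M)$ of an exceptional quadratic point of $X_0(2M)$ satisfies $Q^\sigma=w_MQ$. Then $X_0(2M)/w_M$ has an exceptional rational point.
\end{lem}

\begin{proof}
The map $X_0(2M)/w_M\to X_0^+(M)$ has degree $3$. Its fibre over the image of $Q$ is a rational divisor containing a point of degree $\leq2$, so it contains a rational point.
\end{proof}

\begin{lem}\label{quot}
The curves $X_0(58)/w_{29}$ and $X_0(98)/\langle w_2,w_{49}\rangle$ have no exceptional rational points.
\end{lem}

\begin{proof}
The first curve has genus $2$, and its differentials are the newforms $f_a,f_b$ of level $58$. Put
\[ x=f_a/f_b=1-2q-2q^3+O(q^5),\qquad y=-\frac{2q}{f_b}\frac{dx}{dq}=4-4q+20q^2-28q^3+O(q^4). \]
Then $y^2$ is a polynomial in $x$ of degree at most $6$. It is even, because $w_2(x,y)=(-x,y)$. Comparing four coefficients gives $y^2=x^6+6x^4-7x^2+16$. The quotient by $(x,y)\mapsto(-x,-y)$ is an elliptic curve with newform $f_b$, so it has at most $4-a_3=5$ rational points. This involution fixes the two points at infinity, which are rational. So our curve has at most $2+2\cdot3=8$ rational points. These are its two cusps and the images of the six CM pairs not of type $(7,7)$.

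The curve $X_0(98)$ has genus $7$ and $w_{98}$ has $8$ fixed points, so $X_0^+(98)$ has genus $2$. The second curve is a proper quotient of $X_0^+(98)$, and it has a differential coming from 14a. It is therefore an elliptic curve with at most $4-a_3=6$ rational points. One is a cusp, and one is the image of the CM points in Table \ref{one}. For each of $\Delta=-20,-24,-40,-52$, the class number is $2$, the prime $7$ splits, and the prime above $2$ is ramified and non-principal. So $X_0(98)$ has four points of discriminant $\Delta$, and they form one orbit under $\langle w_2,w_{49}\rangle$. This gives the other four rational points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propL1}]
Suppose that $P$ is an exceptional quadratic point.

\emph{Levels $68$ and $76$.} Here we follow \cite{AKMNOV}. Level $76$ is immediate from (iv). At level $68$, the middle curve of the $4$-isogeny has three subgroups of order $2$ over $K$. These give three exceptional quadratic points on $X_0(34)$, and $w_2$ gives three more. This contradicts (iv).

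\emph{Level $80$.} Call a curve \emph{odd} if it has an isogeny of odd degree to its conjugate. In Lemma \ref{twenty} the curve $E$ is odd, but only one of its three $2$-isogenous neighbours is odd. Indeed the other two have a cyclic isogeny of degree $4$ or $20$ to their conjugates, and they have no CM. Now $P$ gives a chain of $2$-isogenies $E_0\to E_1\to\dots\to E_4$, and the lemma applies to $E_1,E_2,E_3$. So $E_2$ has two odd neighbours, a contradiction.

\emph{Level $100$.} Let $E$ lie in the middle of both the $4$-isogeny and the $25$-isogeny. It has full $2$-torsion and two subgroups $C,C'$ of order $5$ over $K$. The curves $E$, $E/C$, $E/C'$ are pairwise non-isomorphic. So Lemma \ref{twenty}, applied to $C$ and to $C'$, gives an isomorphism $E^\sigma\cong E$, unique up to sign, that respects $C$, $C'$ and one subgroup of order $2$. This is a non-cuspidal rational point on $X_0(50)$, contrary to (i).

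\emph{Level $58$.} Choose a sum $Z$ of two cusps with the same multidegree as $D$ at $29$. Let $\pi\colon X\to X_0(29)$ be the natural map. The class $[D-Z]$ specialises to the identity component, hence so does $\pi_*[D-Z]$. As $J_0(29)(\Q)$ is finite, (ii) gives $\pi_*D\sim\pi_*Z$. These divisors are distinct, so $\pi_*D$ is a fibre of the hyperelliptic map $X_0(29)\to X_0^+(29)$. Lemmas \ref{three} and \ref{quot} give a contradiction.

\emph{Level $98$.} On $X_0(49)$ the function $t=\eta(z)/\eta(49z)$ has divisor $2(0)-2(\infty)$, and $t\circ w_{49}=7/t$. Let $Q\in X_0(49)$ be the image of $P$ or of $w_2P$. By (i), $Q+Q^\sigma$ is equivalent to $(0)+(\infty)$ or to $2(\infty)$. In the first case $Q^\sigma=w_{49}Q$, which Lemmas \ref{three} and \ref{quot} exclude. So $Q+Q^\sigma$ is a fibre of $t$. Hence $t_1=t(z)$ and $t_2=t(2z)$ both take rational values at $P$.

The involution $w_{98}$ exchanges $t_1$ and $7/t_2$. Therefore
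\[ r=t_1/t_2=q^2+\cdots\qquad\text{and}\qquad v=r\,(t_1+7/t_2)=1-2q+\cdots \]
are functions on the genus $2$ curve $X_0^+(98)$. Let $c,c'$ be the images of $\infty$ and $w_2\infty$. At these two cusps $t_1$ has orders $-2,-4$ and $t_2$ has orders $-4,-2$. So $\dv r=2c-2c'$, and $v$ has polar divisor $6c'$. Thus $X_0^+(98)$ has an equation $y^2=(\text{quintic in }r)$ over $\Q$, and $v=(\text{cubic in }r)+\lambda y$. The term $-2q$ shows that $\lambda\neq0$. So $r$ and $y$ are rational at $P$, and $P$ maps to a rational point of $X_0^+(98)$. This contradicts Lemma \ref{quot}.
\end{proof}

\subsection{Fixed points}

In this subsection $w=w_N$.

\begin{prop}\label{propL2}
For $N\in\cL_2$, the only exceptional quadratic points on $X_0(N)$ are the pair on $X_0(103)$ in Table \ref{rest}.
\end{prop}

For $N=85$ we need substitutes for (ii) and (iii).

\begin{lem}\label{class85}
Let $A$ be a rational divisor on $X_0(85)$ such that $A-wA$ has multidegree $0$ at $5$ and at $17$. Then $A\sim wA$.
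\end{lem}

\begin{proof}
Put $e=(1-w_5)(1-w_{17})(\infty)$. The function $t=(\eta(z)/\eta(17z))^3$ transforms under $\Gamma_0(17)$ by the Legendre symbol $\chi$ modulo $17$. So $g=t(z)/t(5z)$ lies in $\Q(X)$, and its divisor is $8e$. Write $w_5z=(5az+b)/(85cz+5d)$ with $5ad-17bc=1$. Then $t(w_5z)=\chi(5d)\,t(5z)$ and $t(5w_5z)=\chi(d)\,t(z)$. Hence, as is known for double eta quotients \cite{ES},
\[ g\circ w_5=\chi(5)/g=-1/g. \]

We claim that $A-wA\not\sim4e$. Otherwise $A-wA-4e=\dv\varphi$ with $\varphi\in\Q(X)$, and $g\cdot\varphi\cdot(\varphi\circ w)$ is constant. Then $g$ has the same sign at all real fixed points of $w$. But it has opposite signs at $i/\sqrt{85}$ and $w_5(i/\sqrt{85})$. This proves the claim. Taking $A=0$ shows that $[e]$ has order $8$.

Table \ref{forms} gives $\#J(\F_2)=2^7\cdot3\cdot7$ and $\#J(\F_3)=2^7\cdot3\cdot17$, so $\#J(\Q)_{\rm tors}$ divides $384$. The differences of cusps are torsion, and they generate $\Phi_5\times\Phi_{17}$, which has order $48$. So the kernel of $J(\Q)_{\rm tors}\to\Phi_5\times\Phi_{17}$ is generated by $[e]$. Since $(1-w)J$ has rank $0$, the class $[A-wA]$ lies in this kernel. It is negated by $w$, whereas $we=e$. So it is $0$ or $4[e]$, and the claim finishes the proof.
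\end{proof}

\begin{lem}\label{plus85}
The curve $X_0^+(85)$ has no exceptional rational point.
\end{lem}

\begin{proof}
By Table \ref{forms} it has genus $3$ and its quotient by $w_5$ has genus $2$, so $w_5$ acts freely. Every involution of a smooth plane quartic has fixed points, so the curve has a hyperelliptic involution $\iota$. The quotient by $\iota w_5$ is an elliptic curve with newform 17a, and has at most $4-a_3=4$ rational points. So $X_0^+(85)$ has at most eight. These are its two cusps and the images of the six CM pairs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propL2}]
By (iii) and Lemma \ref{plus85}, it is enough to prove that $D=wD$ for every quadratic point $P$. Suppose that $P$ is non-cuspidal and $D\neq wD$. We are free to replace $P$ by $wP$.

First let $N=p$ be prime. The class $[D-wD]$ is torsion, because $(1-w)J$ has rank $0$. So (ii) gives the following rule.
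\begin{equation}\label{rule}
\parbox{0.85\textwidth}{If $A$ is a combination of $D$ and cusps, and $A-wA$ has the multidegree of a vertical divisor, then $A-wA=\dv f$ for some $f\in\Q(X)$.}
\end{equation}
The fibre at $p$ has a $w$-stable component $\Gamma_{1728}$ if $p\equiv3\pmod4$. If $p\equiv2\pmod3$, it has a chain $\Gamma_\infty,\Gamma_1,\Gamma_2,\Gamma_0$ at $j=0$, which $w$ reverses. There are no other chains.

\emph{Prime level, first case: $D-wD$ has degree $0$ outside $\Gamma_\infty$ and $\Gamma_0$.} We may assume that its degree $k$ on $\Gamma_\infty$ is $0$, $1$ or $2$. For $A=D+k(0)$, the divisor $A-wA$ has multidegree $0$. By \eqref{rule} and Lemma \ref{fixed}(a),(c), we get $h\leq2+k\leq4$. This forces $p=97$ and $k=2$.

Now $f$ has a double pole at $\infty$. Lemma \ref{fixed}(d) gives $u=1+\lambda q^2+\cdots$ with $uS^+\subseteq S^-$. By Table \ref{forms}, every form in $S^-$ satisfies $a_4=a_2-a_3$ and $a_5=a_1-a_2$, while $S^+$ contains
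\[ g_2=q^2-3q^4-q^5+\cdots,\qquad g_3=q^3-q^4-2q^5+\cdots. \]
The first relation for $ug_2$ gives $\lambda=4$. The second relation for $ug_3$ gives $\lambda=2$, a contradiction.

\emph{Prime level, second case: $D$ has different degrees on $\Gamma_1$ and $\Gamma_2$.} Then $p=107$ or $113$, and we may assume that $D$ meets $\Gamma_1$ but not $\Gamma_2$. Choose $A$ according to the other component that $D$ meets:
\[
\begin{array}{c|cccc}
\text{component}&\Gamma_1&\Gamma_\infty&\Gamma_0&\Gamma_{1728}\\ \hline
A&3D+2(0)&3D+4(0)&3D+2(\infty)&3D+(0)\\
m&2&1&1&1
\end{array}
\]
Along the chain, $A-wA$ has multidegree $m(-1,3,-3,1)$, which is that of $m(\Gamma_2-\Gamma_1)$. So \eqref{rule} gives a function $f$ of degree $7$, $8$ or $10$, and Lemma \ref{fixed}(c) applies. For $p=107$ we have $h=9$, and this contradicts Lemma \ref{fixed}(a).

For $p=113$, scale $f$ to be $1$ at all the fixed points. Its divisor on the model is then $A-wA+m(\Gamma_1-\Gamma_2)$. So its restriction to the $j$-line $\Gamma_\infty$ is a constant times
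\[ j,\qquad j^2\qquad\text{or}\qquad j(j-a)^{\pm3}\quad(a\in\F_{113}). \]
The CM $j$-invariants of discriminants $-19,-27,-12$ reduce to the supersingular values $17^3$, $31^3$, $57^3$ in $\F_{113}$. Neither $D$ nor $wD$ passes through these three nodes, as $D$ has degree at most $1$ on $\Gamma_\infty+\Gamma_0$. Each node is the reduction of a fixed point of $w$, by Deuring's lifting theorem applied to the Frobenius $\sqrt{-113}$. Hence $f=1$ at all three, which rules out $j$ and $j^2$.

Cubing is bijective on $\F_{113}$, so in the remaining case $17,31,57$ are roots of a polynomial $T^3-bT-a$ or $T^4-aT-b$. Their elementary symmetric functions would satisfy $s_1=0$ or $s_1^2=s_2$ respectively. But $s_1=-8$ and $s_2=99$ in $\F_{113}$.

\emph{Level $121$.} The variety $B=(1-w)J$ has factors 11a, 121a, 121c and 121d. It has rank $0$, with $\#B(\F_5)=5^4$ and $\#B(\F_2)=40$. So $B(\Q)$ has order $5$ and is generated by $[(0)-(\infty)]$. We may thus assume that $A\sim wA$ for $A=D+k(0)$ with $0\leq k\leq2$. As $h=6$, Lemma \ref{fixed}(a),(b) leaves only a function of degree $3$. Gonality does not increase under good reduction, so this would give $\#X(\F_9)\leq30$. But $\#X(\F_9)=10-\sum(a_3^2-6)=34$.

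\emph{Level $85$.} The four cusps realise the four choices of a component at $5$ and a component at $17$. So there is a sum $Z$ of two cusps such that $A=D+Z$ has degree $2$ on every component. By Lemma \ref{class85}, $A-wA=\dv f$ with $0<\deg f\leq4=h$. Lemma \ref{fixed} then gives a non-zero function $u$ with $u\circ w=-u$ and polar divisor at most $F$. The space of such functions is $w_5$-stable, so we may take $u$ to be an eigenvector of $w_5$.

The simultaneous eigenspaces $S^{++},S^{+-},S^{-+}$ of $w_5$ and $w_{17}$ all have dimension $2$. So $uS^{++}$ equals $S^{+-}$ or $S^{-+}$. Table \ref{forms} gives the following bases, to precision $O(q^5)$.
\[
\begin{array}{c|lll}
 & g_1 & g_2 & g_1/g_2\\ \hline
S^{++}&q-3q^3-q^4&q^2-q^3-2q^4&q^{-1}+1+0q+\cdots\\
S^{+-}&q+q^3-q^4&q^2+q^3&q^{-1}-1+2q+\cdots\\
S^{-+}&q+q^3+q^4&q^2-q^3&q^{-1}+1+2q+\cdots
\end{array}
\]
Each space determines $g_1/g_2$ up to an additive constant, and multiplication by $u$ does not change this ratio. The coefficients of $q$ give a contradiction.
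\end{proof}

\subsection{Quadratic points on $X_0(74)$}

The last level uses the same method with two involutions: the torsion class comes from $w=w_{37}$, and the fixed points from $w_{74}$.

\begin{prop}\label{prop74}
The curve $X_0(74)$ has no exceptional quadratic point.
\end{prop}

\begin{proof}
\emph{Step 1: an exceptional quadratic point satisfies $P^\sigma=wP$.} Let $f$ be a non-constant function of degree $\leq4$. After a M\"obius transformation it is finite at the ten fixed points of $w_{74}$. Then $f-f\circ w_{74}$ has ten zeros and at most eight poles, so it vanishes. As $X_0^+(74)$ has genus $2$, it follows that $\deg f=4$ and that the fibres of $f$ are pullbacks of canonical divisors of $X_0^+(74)$.

The variety $B=(1-w)J$ has factors 37b (twice) and 74a. It has rank $0$ and $\#B(\F_3)=27$. Put $c_1=[\infty-w\infty]$ and $c_2=w_2c_1$. Both map to $1\in\Phi_{37}=\Z/9\Z$, and $c_1\neq c_2$ since there is no function of degree $2$. So the kernel of $B(\Q)\to\Phi_{37}$ is $\{0,\pm(c_1-c_2)\}$. For any quadratic point, $[D-wD]$ maps to $0$ or $\pm2$. Hence
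\[ [D-wD]\in\{0,\ \pm(c_1-c_2),\ \pm(c_1+c_2),\ \pm2c_1,\ \pm2c_2\}. \]
In each case $D+Z\sim w(D+Z)$ for a sum $Z$ of two cusps. If $D\neq wD$, then $D+Z$ is the pullback of the canonical divisor through one of the two cusps of $X_0^+(74)$. So at most two pairs have $D\neq wD$. The two CM pairs of type $(7,7)$ have this property, because $\sigma$ reverses their direction at $2$ and $w$ does not.

\emph{Step 2: $j(P)$ is integral.} This is a form of Mazur's formal immersion argument \cite{Maz78}. Suppose that $j(P)$ has negative valuation at a prime above $\ell$. After an Atkin--Lehner involution, $P$ is a Tate curve with parameter $q_0$ and subgroup $\mu_{74}$. Then $j(P^\sigma)=j(wP)$ has $37$ times the valuation of $j(P)$. So $\ell$ splits in $K$ and $q_0\in\ell\Z_\ell$.

The quotient of $J$ attached to 74b has rank $0$, and $w$ acts trivially on it. As $(1+w)[P-\infty]$ is rational, the image of $[P-\infty]$ in this quotient is torsion. The difference of the two conjugate newforms 74b, divided by $\sqrt5$, is $q^3+\sum_{n\geq5}b_nq^n$ with $b_n\in\Z$. The corresponding $\ell$-adic logarithm vanishes on torsion, and on the residue disc of $\infty$ it is given by termwise integration. Therefore
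\[ \frac{q_0^3}{3}+\sum_{n\geq5}\frac{b_nq_0^n}{n}=0. \]
This is impossible: since $n-3>v_\ell(n)$ for $n\geq5$, the first term has strictly the smallest valuation.

\emph{Step 3.} The function $x$ in (v) has no poles outside the cusps of $X_0(37)$, and it has integral expansions at both cusps. So it is integral over $\Z[j]$. Hence the image $Q\in X_0(37)$ of $P$ lies over one of the ten integral points of $X_0^+(37)$. Nine of these are the CM points of discriminants $-3,-4,-7,-11,-12,-16,-27,-28,-67$, for which $37$ splits. The tenth comes from the rational point with $j=-7\cdot11^3$. So $Q$ is rational. Then $Q=Q^\sigma=wQ$, which is impossible for an exceptional point.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{propCM}, \ref{propL1}, \ref{propL2} and \ref{prop74}.

\section{Tables}\label{tables}

Tables \ref{one} and \ref{rest} together list all non-cuspidal quadratic points, with one entry for each conjugate pair. An entry $n$ or $(n,\dots)$ in Table \ref{one} is a point defined over $\Q(\sqrt{-n})$ whose elliptic curve has CM discriminant $-n$. Its $j$-invariant is in Table \ref{js}. For even $N$, the entry is the path at $2$ from Section \ref{cm}. The CM $j$-invariants are classical \cite{Web}.

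\begin{table}[H]
\centering
\begin{tabular}{cl}
\toprule
$N$ & Pairs\\
\midrule
58 & $(4,4)$, $(4,16)$, $(16,4)$, $(7,7)$ twice, $(7,28)$, $(28,7)$\\
68, 100 & $(4,4,16)$, $(16,4,4)$, $(16,4,16)$\\
74 & $(3,12)$, $(12,3)$, $(4,4)$, $(4,16)$, $(16,4)$, $(7,7)$ twice, $(7,28)$, $(28,7)$\\
76 & $(12,3,12)$ twice\\
80 & none\\
85 & $4$, $16$, $19$, each twice\\
97 & $3$, $4$, $8$, $11$, $12$, $16$, $27$, $43$, $163$\\
98 & $(3,12)$, $(12,3)$\\
103 & $3$, $11$, $12$, $27$, $43$, $67$\\
107 & $7$, $8$, $28$, $43$, $67$\\
109 & $3$, $4$, $7$, $12$, $16$, $27$, $28$, $43$\\
113 & $4$, $7$, $8$, $11$, $16$, $28$, $163$\\
121 & $7$, $8$, $19$, $28$, $43$\\
127 & $3$, $7$, $12$, $27$, $28$, $43$, $67$\\
\bottomrule
\end{tabular}
\caption{The points over imaginary quadratic fields.}\label{one}
\end{table}

\begin{table}[H]
\centering
\begin{tabular}{rr|rr|rr}
\toprule
$n$&$j$&$n$&$j$&$n$&$j$\\
\midrule
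3&$0$&12&$54000$&43&$-884736000$\\
4&$1728$&16&$287496$&67&$-147197952000$\\
7&$-3375$&19&$-884736$&163&$-262537412640768000$\\
8&$8000$&27&$-12288000$&&\\
11&$-32768$&28&$16581375$&&\\
\bottomrule
\end{tabular}
\caption{The $j$-invariant of discriminant $-n$.}\label{js}
\end{table}

\begin{table}[H]
\centering
\begin{tabular}{cclc}
\toprule
$N$&Field&$j$-invariant&CM\\
\midrule
58&$\Q(\sqrt{29})$&$302364978924945672000\pm56147767009798464000\sqrt{29}$&$-232$\\
74&$\Q(\sqrt{37})$&$19830091900536000\pm3260047059360000\sqrt{37}$&$-148$\\
103&$\Q(\sqrt{2885})$&$35982263935929364331785036841779200$&none\\
&&$\quad\pm\,669908635472124980731701532753920\sqrt{2885}$&\\
\bottomrule
\end{tabular}
\caption{The points over real quadratic fields.}\label{rest}
\end{table}

Section \ref{cm} also gives the Atkin--Lehner action. In Table \ref{one}, the involution $w_{\ell^n}$ reverses the path at $\ell$ and leaves the other paths unchanged. Conjugation reverses the direction at each odd prime dividing $N$. At $2$ it exchanges the two paths $(7,7)$, exchanges the two paths $(12,3,12)$, and fixes the others. In Table \ref{rest}, the points of level $58$ are fixed by $w_{58}$ and those of level $74$ by $w_{37}$. In all other cases there, the involution exchanges the two conjugates.

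\end{document}
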